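\documentclass[11pt,parskip=half]{scrartcl}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ftH}{\mathsf{H}}
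\newcommand{\CGH}{\mathsf{CGHaus}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{A topological converse of Lawvere's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the form given to it by Lawvere, Cantor's diagonal argument shows that a
  space $Y$ has the fixed point property whenever there are a space $X$ and a
  continuous map $e\colon X\times X\to Y$ such that every continuous map
  $X\to Y$ is of the form $e(-,z)$. We prove the converse for every compact
  Hausdorff space $Y$. Secondly, if $Y$ is a retract of the Hilbert cube, we
  show that $X$ can be chosen compactly generated, so that there is a continuous
  surjection $X\to Y^X$ in Steenrod's convenient category. Both results are
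  theorems of ZFC. They exhibit the fixed point theorems of Brouwer and Schauder
  as instances of the diagonal argument, which answers questions of Yuan and
  Garrabrant. They also show that Cantor's theorem, which Hofmann and Nora
  extended to quantale-enriched categories, fails for continuous predicates with
  values in the quantales $[0,1]$ and $[0,\infty]$. Finally, we observe that, for
  $Y=[0,1]$, the space $X$ is never paracompact and the surjection never splits.
\end{abstract}

\tableofcontents

\section{Introduction}

The first obstacle in the study of coalgebras for ``powerset-like'' functors is
Cantor's theorem \cite{Can91}: a terminal coalgebra is a fixed point
\cite{Lam68}, and no set is as large as its powerset. In \cite{HN20}, Hofmann
and Nora ask what becomes of this obstacle when truth values are taken in a
quantale $\V$. Their answer has two parts.
\begin{itemize}
\item Enrichment alone does not remove it. Extending the theorem of Dilworth and
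  Gleason \cite{DG62}, they prove that, for non-trivial $\V$, the Hausdorff
  $\V$-category $\ftH X$ never embeds into $X$. See also \cite{AMM23} for
  symmetric metric spaces.
\item Topology does remove it. Under suitable assumptions on $\V$, the Hausdorff
  functor on $\V$-categorical compact Hausdorff spaces has a terminal coalgebra,
  and hence a fixed point.
\end{itemize}
The second result counts only the closed increasing subsets of $X$. As in
Scott's models of the $\lambda$-calculus \cite{Sco72}, the predicates involved
are merely semicontinuous, and negation is not available. A different class of
predicates appears at the end of \cite{HN20}: the maps $X\to\V$ which are
continuous for the compact Hausdorff (Lawson) topology of $\V$. These define
enriched Priestley spaces and underlie the duality theory of \cite{HN23,AH26}.
For $\V=\mathsf{2}$, Cantor's argument applies to such predicates without
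change. For $\V=[0,1]$ or $\V=[0,\infty]$ it breaks down, since every continuous
negation has a fixed point. It is then natural to ask whether Cantor's
\emph{theorem} breaks down too.

Lawvere \cite{Law69} provides the right formulation. Call a continuous map
$e\colon X\times X\to Y$ \emph{universal} if every continuous map $X\to Y$
equals $e(-,z)$ for some $z\in X$. Lawvere's theorem states that, if such a map
exists, then every continuous self-map of $Y$ has a fixed point. So we are
asking for a converse of this theorem, a problem which has been raised several
times.
\begin{itemize}
\item Soto-Andrade and Varela \cite{SV84} conjecture that the fixed point
  property is always inherited from a reflexive object, and prove this for
  chain-complete ordered sets.
\item Yuan \cite{Yua13} asks whether Brouwer's theorem is an instance of
  Lawvere's.
\item Garrabrant \cite{Gar17}, motivated by decision theory, asks whether there
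  is a continuous surjection $X\to[0,1]^X$ in some convenient category of
  topological spaces. This has become known as the \emph{converse Lawvere
    problem}.
\end{itemize}
The closest positive results leave either the Hausdorff condition or classical
topology behind. Scott's construction \cite{Sco72} gives universal maps into
continuous lattices with the Scott topology. Eisenstat \cite{Eis17} solves a
variant of Garrabrant's problem in which continuity is replaced by computability
relative to a reflective oracle. Bauer and Hanson \cite{BH24} derive Brouwer's
theorem from Lawvere's inside an intuitionistic topos. To our knowledge, no
universal map into a Hausdorff space with more than one point was known.

In this paper we prove the following.
\begin{enumerate}
\item A compact Hausdorff space $Y$ has the fixed point property \emph{if and
    only if} there is a universal map $X\times X\to Y$, and $X$ can be taken to
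  be a Tychonoff space (Theorem~\ref{thm:A}).
\item There is a compactly generated Hausdorff space $X$ which admits a
  continuous surjection $X\to Y^X$ for every retract $Y$ of the Hilbert cube; in
  particular for $Y=[0,1]$ and for all closed discs (Theorem~\ref{thm:B} and
  Corollary~\ref{cor:B}).
\end{enumerate}
The first result is the full converse for compact Hausdorff spaces, and the
second one answers the questions of Yuan and Garrabrant in the most commonly
used convenient category. Both constructions use the fixed point property of
$Y$, so they do not yield a new proof of Brouwer's theorem.

We start in Section~\ref{sec:towers} from a space $D$ which is arranged in
levels, a point of level $n$ carrying a function on the lower levels; this idea
goes back to \cite{Sco72}. A function on all of $D$ is then represented by a
limit point. The difficulty is to obtain joint continuity at pairs of limit
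points, since $e(x,z)$ has to be nearly correct even if $x$ lies above $z$, that
is, outside the domain of the function carried by $z$.

In Section~\ref{sec:compact} the point $z$ also carries a table of guesses. We
make these guesses correct by solving finite systems of fixed point equations
and passing to a limit, an idea which Skolem \cite{Sko57} used for
quantifier-free comprehension. A free-set argument in the spirit of \cite{Haj61}
makes the systems triangular, so that nothing is required of the powers of $Y$.

In Section~\ref{sec:cg} the limit points must be reached inside compact sets,
and so not every function on $D$ can be allowed to extend. We decide by
transfinite recursion which functions are represented and which are made
discontinuous, as is customary for spaces built from almost disjoint families
\cite{Mro54}. A reduction to countable subtrees lets the recursion run without
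hypotheses on cardinal arithmetic. Finally, Section~\ref{sec:remains} records
two forms of Cantor's theorem which do survive.

\section{Universal maps and towers}
\label{sec:towers}

\subsection{Universal maps}

We write $C(X,Y)$ for the set of continuous maps $X\to Y$. Unless stated
otherwise, products carry the product topology. A space $Y$ has the \df{fixed
  point property} if every element of $C(Y,Y)$ has a fixed point.

\begin{definition}
  A continuous map $e\colon X\times X\to Y$ is \df{universal} if, for every
  $h\in C(X,Y)$, there is some $z\in X$ with $h=e(-,z)$. We call $z$ a \df{name}
  of $h$.
\end{definition}

Such maps are called weakly point-surjective in \cite{Law69}.

\begin{theorem}[\cite{Law69}]\label{thm:lawvere}
  If there is a universal map $e\colon X\times X\to Y$, then $Y$ has the fixed
  point property.
\end{theorem}
\begin{proof}
  Given $\varphi\in C(Y,Y)$, let $z$ be a name of $x\mapsto\varphi(e(x,x))$.
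  Then $e(z,z)=\varphi(e(z,z))$.
\end{proof}

The same proof works in every category with finite products.

\begin{remark}\label{rem:transpose}
  Let $e\colon X\times X\to Y$ be universal.
  \begin{enumerate}
  \item If $r\colon Y\to Y'$ is a retraction, then $r\cdot e$ is universal.
  \item The transpose $z\mapsto e(-,z)$ is a continuous surjection from $X$ onto
    $C(X,Y)$ with the compact-open topology. It is also a surjective morphism
    $X\to Y^X$ in the cartesian closed category of pseudotopological spaces.
  \item Let $\CGH$ be the cartesian closed category of compactly generated
    Hausdorff spaces \cite{Ste67}. Its products have a finer topology than the
    usual ones. Therefore, if $X$ and $Y$ belong to $\CGH$, the transpose of $e$
    is a surjective morphism $X\to Y^X$ in $\CGH$.
  \end{enumerate}
\end{remark}

\subsection{Towers of function spaces}

\begin{assumption}\label{ass:Y}
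  From now on, until the end of Section~\ref{sec:cg}, $Y$ denotes a compact
  Hausdorff space with the fixed point property and with at least two points,
  unless stated otherwise.
\end{assumption}

Such a space is connected and therefore infinite. A \df{tower} over $Y$ is a
sequence of spaces $D_0,D_1,\dots$ defined recursively by
\[
  D_{<n}=\coprod_{k<n}D_k,\qquad F_n=C(D_{<n},Y),\qquad
  \Gamma_n=F_n\times F_n,\qquad D_n=\Gamma_n\times Q_n.
\]
Here $F_n$ and $\Gamma_n$ are discrete, and $Q_n$ is a non-empty compact
Hausdorff space which will be specified in each of the two constructions. We put
\[
  D=\coprod_{n\in\N}D_n,\qquad F=C(D,Y),\qquad \Gamma=\coprod_{n\in\N}\Gamma_n,
  \qquad \Gamma_{<n}=\coprod_{k<n}\Gamma_k.
\]
The space $D$ is the topological sum of the compact \df{cells}
$C_\gamma=\{\gamma\}\times Q_n$ ($\gamma\in\Gamma_n$). For $x\in D_n$ we write
$\lev(x)=n$, and $\gamma(x)\in\Gamma_n$ for the index of the cell containing
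$x$. In a pair $(\sigma,a)\in\Gamma_n$, we think of $\sigma$ as a partial
function to be named, and of $a$ as a mere \emph{label}.

For $f\in F$, or $f\in F_m$ with $m\ge n$, we write $f\res n\in F_n$ for the
restriction of $f$ to $D_{<n}$. Restriction in both components turns $\Gamma$
into a tree in which every element has finitely many predecessors. Every pair
$f,\ell\in F$ defines a \df{branch}
\[
  B(f,\ell)=\{(f\res n,\ell\res n)\mid n\in\N\}\subseteq\Gamma.
\]

\begin{lemma}\label{lem:tower}
  The following assertions hold in every tower.
  \begin{enumerate}
  \item An element of $F$ is determined by any infinite set of its restrictions.
    In particular, the branches of different pairs have finite intersection.
  \item $|F|>2^{|Y|}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertion is clear. Regarding the second one, constant maps give
  $|F_1|\ge|Y|$. Since $D_n$ has at least $|F_n|$ cells, the maps which are
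  constant on each cell give $|F_{n+1}|\ge 2^{|F_n|}$. Every element of $F_3$
  extends to $D$, hence $|F|\ge|F_3|\ge 2^{2^{|Y|}}$.
\end{proof}

\section{Universal maps into compact Hausdorff spaces}
\label{sec:compact}

In this section we use the tower with $Q_n=Y^{F_n}$. Thus a point of $D_n$ is a
triple $(\sigma,a,s)$ with $\sigma,a\in F_n$ and $s\colon F_n\to Y$. We call $s$
the \df{table} of the point.

\subsection{Finite systems of equations}

Put $\nu=2^{|Y|}$. Then $Y$ has a base of cardinality at most $\nu$, and
$\nu^{\aleph_0}=\nu$. By Lemma~\ref{lem:support}, for all $f,g,\ell\in F$ and
$n\in\N$ we may choose a set $S_n(f;g,\ell)\subseteq F_n$ of cardinality at most
$\nu$ such that the map
\[
  Y^{F_n}\longrightarrow Y,\quad s\longmapsto f(g\res n,\ell\res n,s)
\]
depends only on the coordinates in $S_n(f;g,\ell)$. We also fix a well-order $<$
of $F$ in which every element has fewer than $|F|$ predecessors.

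\begin{lemma}\label{lem:labels}
  There is an injective map $b\colon F\to F$ such that, for all $f,g,h\in F$
  with $g<h$ and $f\le h$,
  \[
    b(h)\res n\notin S_n(f;g,b(g))\qquad\text{for all but finitely many }n.
  \]
\end{lemma}
\begin{proof}
  We define $b(h)$ by recursion on $h$. Fix $g<h$ and $f\le h$. If $\ell\in F$
  satisfies $\ell\res n\in S_n(f;g,b(g))$ for infinitely many $n$, then $\ell$
  is determined by a countable subset of $\bigcup_nS_n(f;g,b(g))$. Hence there
  are at most $\nu^{\aleph_0}=\nu$ such elements $\ell$. There are fewer than
  $|F|$ pairs $(f,g)$ to consider, and $\nu<|F|$ by Lemma~\ref{lem:tower}.
  Therefore fewer than $|F|$ values are forbidden for $b(h)$, even after
  excluding the values $b(g)$ with $g<h$.
\end{proof}

For $f\in F$, let $r_f\in F$ be the map which reads from every table the entry
at the label of $f$:
\[
  r_f(\sigma,a,s)=s(b(f)\res n)\qquad\text{for }(\sigma,a,s)\in D_n.
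\]
The next lemma is the only place where the construction needs to find fixed
points.

\begin{lemma}\label{lem:finite}
  For every finite set $J\subseteq F$ there are a number $n(J)\ge|J|$ and, with
  $n=n(J)$, points $c^J_g\in C_{(g\res n,\,b(g)\res n)}$ \textup{(}$g\in
  J$\textup{)} such that
  \[
    r_f(c^J_g)=g(c^J_f)\qquad\text{for all }f,g\in J.
  \]
\end{lemma}
\begin{proof}
  Choose $n\ge|J|$ so large that the elements $k_h=b(h)\res n$ ($h\in J$) are
  pairwise distinct and that $k_h\notin S_n(f;g,b(g))$ for all $f,g,h\in J$ with
  $g<h$ and $f\le h$. Fix $y_0\in Y$. For a matrix $M\in Y^{J\times J}$ and
  $g\in J$, let $c_g(M)=(g\res n,k_g,s)$, where $s(k_f)=M(f,g)$ for $f\in J$ and
  $s$ takes the value $y_0$ elsewhere. We have to solve the system
  \begin{equation}\label{eq:system}
    M(f,g)=g(c_f(M))\qquad(f,g\in J).
  \end{equation}
  The right-hand side is continuous in $M$. By the choice of $n$, it depends
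  only on those entries $M(h,f)$ where $h\le f$ or $h<g$.

  We go through the elements $p$ of $J$ in increasing order. Assume that the
  entries $M(f,g)$ with $f,g<p$ have been chosen. We continue in three steps.
  \begin{enumerate}
  \item For $f<p$, the value $p(c_f(M))$ depends only on entries $M(h,f)$ with
    $h<p$. These are known, and we let $M(f,p)$ be this value.
  \item The value $p(c_p(M))$ depends only on entries $M(h,p)$ with $h\le p$.
    The only one not yet known is $M(p,p)$. Hence $p(c_p(M))=\varphi(M(p,p))$
    for some $\varphi\in C(Y,Y)$, and we let $M(p,p)$ be a fixed point of
    $\varphi$.
  \item For $g<p$, the value $g(c_p(M))$ depends only on entries $M(h,p)$ with
    $h\le p$. These are now known, and we let $M(p,g)$ be this value.
  \end{enumerate}
  No later choice affects an equation which has already been treated, so $M$
  solves \eqref{eq:system}.
\end{proof}

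\subsection{Adding limit points}

Let $\fU$ be an ultrafilter on the set of finite subsets of $F$ which contains
$\{J\mid f\in J\}$ for every $f\in F$. Since $F$ is infinite, $n(J)\to\infty$
along $\fU$. In the \v{C}ech--Stone compactification $\beta D$ we put
\[
  z_f=\lim_{J\to\fU}c^J_f\quad(f\in F),\qquad\text{and}\qquad
  X=D\cup\{z_f\mid f\in F\}.
\]
Then $X$ is a Tychonoff space, $D$ is dense in $X$, and every $g\in F$ has a
unique continuous extension $\widehat{g}\colon X\to Y$.

Disjoint clopen subsets of $D$ have disjoint clopen closures in $\beta D$.
Therefore each $D_n$ is clopen in $X$, and no $z_f$ belongs to $D$; we put
$\lev(z_f)=\omega$. For the same reason, and by Lemma~\ref{lem:tower}, the
points $z_f$ are pairwise distinct and the set
\[
  N_f=\{z_f\}\cup\{x\in D\mid\gamma(x)\in B(f,b(f))\}
\]
is clopen in $X$. Passing to the limit in Lemma~\ref{lem:finite}, we obtain
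\begin{equation}\label{eq:swap}
  \widehat{r_f}(z_g)=\widehat{g}(z_f)\qquad\text{for all }f,g\in F.
\end{equation}
We define $e\colon X\times X\to Y$ by $e(x,z_g)=\widehat{g}(x)$ and, for
$z=(\sigma,a,s)\in D_n$, by
\[
  e(x,z)=
  \begin{cases}
    \sigma(x) & \text{if }x\in D_{<n},\\
    s(a'\res n) & \text{if }x=(\sigma',a',s')\in D\text{ and }\lev(x)\ge n,\\
    r_f(z) & \text{if }x=z_f.
  \end{cases}
\]

\begin{proposition}\label{prop:contA}
  The map $e$ is continuous.
\end{proposition}
\begin{proof}
  On a product of two cells, $e$ is either a continuous function of $x$ or a
  fixed coordinate of the table of $z$. Hence $e$ is continuous on the open set
  $D\times D$.

  At a point $(x_0,z_g)$ with $x_0\in D_m$, consider the neighbourhood
  $D_m\times(N_g\setminus D_{<m+1})$; there $e(x,z)=g(x)$. At a point
  $(z_f,z_0)$ with $z_0\in D_n$, consider the neighbourhood
  $(N_f\setminus D_{<n})\times D_n$; there $e(x,z)=r_f(z)$.

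  It remains to treat the points $(z_f,z_g)$. For $(x,z)\in N_f\times N_g$, the
  definition of $e$ and \eqref{eq:swap} give
  \[
    e(x,z)=
    \begin{cases}
      \widehat{g}(x) & \text{if }\lev(x)<\lev(z),\\
      \widehat{r_f}(z) & \text{if }\lev(x)\ge\lev(z).
    \end{cases}
  \]
  Both expressions are continuous in $(x,z)$, and by \eqref{eq:swap} both take
  the value $e(z_f,z_g)$ at $(z_f,z_g)$. Hence $e$ is continuous at this point.
\end{proof}

\begin{theorem}\label{thm:A}
  For every compact Hausdorff space $Y$, the following assertions are
  equivalent.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $Y$ has the fixed point property.
  \item There is a universal map $X\times X\to Y$, for some Tychonoff space $X$.
  \item There is a universal map $X\times X\to Y$, for some topological space
    $X$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:lawvere}, we only have to prove that (i) implies (ii). If
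  $Y$ is a singleton, take $X=Y$. Otherwise Assumption~\ref{ass:Y} holds, and we
  take $X$ and $e$ as above. Let $h\in C(X,Y)$, and let $g$ be its restriction
  to $D$. Since $D$ is dense and $Y$ is Hausdorff, $h=\widehat{g}=e(-,z_g)$.
\end{proof}

In particular, we can decide for which linearly ordered quantales Cantor's
theorem holds for continuous predicates. On a complete chain, the Lawson
topology is the order topology.

\begin{corollary}
  Let $\V$ be a linearly ordered quantale with its Lawson topology. There is a
  universal map with values in $\V$ if and only if, for all $u<v$ in $\V$, there
  is some $w$ with $u<w<v$.
\end{corollary}
\begin{proof}
  The condition says that $\V$ is connected, which is necessary for the fixed
  point property. It is also sufficient: if $\varphi\in C(\V,\V)$ has no fixed
  point, then the open sets $\{u\mid u<\varphi(u)\}\ni\bot$ and
  $\{u\mid\varphi(u)<u\}\ni\top$ partition $\V$.
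\end{proof}

\section{Universal maps on compactly generated spaces}
\label{sec:cg}

The points $z_f$ of Section~\ref{sec:compact} are limits along an ultrafilter,
and passing to the compactly generated refinement of $X$ may create continuous
maps without a name. To work in $\CGH$, we need a different construction.

\begin{assumption}
  In this section, $Y$ is a compact convex subset of the Hilbert space $\ell^2$
  which contains $0$ and at least one further point.
\end{assumption}

By Schauder's theorem, Assumption~\ref{ass:Y} is satisfied. For every
$\varphi\in C(Y,Y)$ we choose a fixed point $\fix(\varphi)$. We use the tower
with
\[
  Q_n=2^{\Gamma_{<n}}\times Y,
\]
where the Cantor cube $2^{\Gamma_{<n}}$ is identified with the powerset of
$\Gamma_{<n}$. Thus a point of $D_n$ is a tuple $(\sigma,a,u,t)$ with
$\sigma,a\in F_n$, $u\subseteq\Gamma_{<n}$ and $t\in Y$. The set $u$ switches
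the function $\sigma$ on or off in each cell. More precisely, for $f\in F$ and
$A\subseteq\Gamma$ we define $f_A\in F$ by
\[
  f_A(x)=
  \begin{cases}
    f(x) & \text{if }\gamma(x)\in A,\\
    0 & \text{otherwise},
  \end{cases}
\]
and similarly for $f\in F_n$. The \df{column} of $z=(\sigma,a,u,t)\in D_n$ is
$\col_z=\sigma_u\in F_n$. Inspecting products of cells, we see that
$(x,z)\mapsto\col_z(x)$ is a continuous map $D_{<n}\times D_n\to Y$.

\subsection{Threads}

For $f,\ell\in F$ and $k\in\N$, put
\[
  t_k(f,\ell)=\fix\bigl(t\mapsto f(f\res k,\ell\res k,\Gamma_{<k},t)\bigr).
\]
This formula involves $f$ only on $D_{<k+1}$ and $\ell$ only on $D_{<k}$. It
therefore also defines $t_k(\sigma,a)$ for $\sigma,a\in F_m$ with $m>k$.

\begin{definition}
  A \df{thread} is a triple $\theta=(f,\ell,A)$ with $f,\ell\in F$ and
  $A\subseteq\Gamma$. Its branch is $B_\theta=B(f,\ell)$, its \df{function} is
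  $h_\theta=f_A$, and its points are
  \[
    p^\theta_n=(f\res n,\ \ell\res n,\ A\cap\Gamma_{<n},\ t_n(f,\ell))\in D_n
    \qquad(n\in\N).
  \]
  We identify $p^\theta_n$ with the element
  $(\frac{1}{n+1},t_n(f,\ell))$ of $[0,1]\times Y$, and let $K_\theta$ be the
  closure of $\{p^\theta_n\mid n\in\N\}$ in $[0,1]\times Y$. A function $g\in F$
  is \df{tame along} $\theta$ if $p^\theta_n\mapsto g(p^\theta_n)$ extends to a
  continuous map $K_\theta\to Y$.
\end{definition}

The space $K_\theta$ is compact. It consists of the isolated points $p^\theta_n$
and of the non-empty set $Z_\theta=K_\theta\cap(\{0\}\times Y)$. Note that
tameness depends only on the two sequences $(t_n(f,\ell))_n$ and
$(g(p^\theta_n))_n$. By a \df{subtree} we mean a subset of $\Gamma$ which is
closed under predecessors.

\begin{lemma}\label{lem:tame}
  Let $g\in F$.
  \begin{enumerate}
  \item For every $\ell\in F$, $g$ is tame along $(g,\ell,\Gamma)$.
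  \item Let $R$ be a subtree and $\theta$ a thread. If $B_\theta\not\subseteq R$
    or $g$ is tame along $\theta$, then $g_R$ is tame along $\theta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $\theta=(g,\ell,\Gamma)$ we have $g(p^\theta_n)=t_n(g,\ell)$, so the
  second projection $K_\theta\to Y$ is the required extension. Regarding the
  second assertion, if $B_\theta\subseteq R$, then $g_R$ and $g$ agree at all
  points $p^\theta_n$. Otherwise $B_\theta\cap R$ is finite, and
  $g_R(p^\theta_n)=0$ for all but finitely many $n$.
\end{proof}

The switches were introduced for the sake of the following lemma. It says that a
given function cannot distinguish a thread from one whose function vanishes
outside countably many cells.

\begin{lemma}\label{lem:reflect}
  For every thread $\theta=(f,\ell,A)$ and every $g\in F$ there is a countable
  subtree $R\supseteq B_\theta$ such that the thread $\theta'=(f,\ell,A\cap R)$
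  has the following properties.
  \begin{enumerate}
  \item $h_{\theta'}=(h_\theta)_R$.
  \item $g$ is tame along $\theta'$ if and only if it is tame along $\theta$.
  \item $h_{\theta'}$ is tame along $\theta'$ if and only if $h_\theta$ is tame
    along $\theta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $Y$ has a countable base, Lemma~\ref{lem:support} shows that, for each
  $n$, the maps
  \[
    u\longmapsto g(f\res n,\ell\res n,u,t_n(f,\ell))\qquad\text{and}\qquad
    u\longmapsto h_\theta(f\res n,\ell\res n,u,t_n(f,\ell))
  \]
  on $2^{\Gamma_{<n}}$ depend only on a countable set of coordinates
  $R_n\subseteq\Gamma_{<n}$. Let $R$ be the subtree generated by $B_\theta$ and
  the sets $R_n$. Then $R$ is countable, and the first property is clear. For
  every $n$,
  \[
    g(p^{\theta'}_n)=g(p^\theta_n)\qquad\text{and}\qquad
    h_{\theta'}(p^{\theta'}_n)=h_\theta(p^{\theta'}_n)=h_\theta(p^\theta_n),
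  \]
  where we used $B_\theta\subseteq R$ in the second chain. As
  $K_{\theta'}=K_\theta$, the other two properties follow.
\end{proof}

\subsection{Choosing the threads}

Adding the limit points of a thread $\theta$ to $D$ has two effects: it provides
names for $h_\theta$, and it destroys the continuity of all functions which are
not tame along $\theta$. We show that these effects can be balanced exactly.

\begin{proposition}\label{prop:choice}
  There is a set $\T$ of threads, with pairwise distinct branches, such that
  \[
    \{h_\theta\mid\theta\in\T\}
    =\{g\in F\mid g\text{ is tame along every }\theta\in\T\}.
  \]
\end{proposition}
\begin{proof}
  Let $\mu=|F|$ and $\fc=2^{\aleph_0}$; then $\mu>\fc$ by
  Lemma~\ref{lem:tower}. Enumerate $F=\{g_\alpha\mid\alpha<\mu\}$. For
  $\alpha<\mu$ we construct a set $\T_\alpha$ of threads and a set $\B_\alpha$
  of branches, both increasing with $\alpha$, such that $\B_\alpha$ contains the
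  branch of every thread in $\T_\alpha$ and $|\B_\alpha|\le|\alpha|\cdot\fc$.

  We say that $g\in F$ is \emph{alive} at stage $\alpha$ if it is tame along
  every thread in $\T_\alpha$. A thread $\theta$ is \emph{admissible} at stage
  $\alpha$ if
  \begin{itemize}
  \item $B_\theta\notin\B_\alpha$,
  \item $h_\theta$ is alive at stage $\alpha$, and
  \item $h_\theta$ is tame along $\theta$.
  \end{itemize}
  A thread which is admissible at some stage is admissible at all earlier
  stages. We maintain the following condition.
  \begin{quote}
    $(*)$\quad For every $\theta\in\T_\alpha$, the function $h_\theta$ is alive
    at stage $\alpha$ and tame along every thread which is admissible at stage
    $\alpha$.
  \end{quote}
  We start with empty sets and take unions at limit stages; this preserves
  $(*)$. To pass from $\alpha$ to $\alpha+1$, we add at most one thread $\eta$,
  which is admissible at stage $\alpha$. Then $(*)$ persists for the old
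  threads, and $h_\eta$ is alive at stage $\alpha+1$. So it only remains to
  ensure that $h_\eta$ is tame along every thread which is admissible at stage
  $\alpha+1$. Put $g=g_\alpha$.

  \emph{Case 1: $g$ is not alive at stage $\alpha$.} We add nothing.

  \emph{Case 2: $g$ is alive and is tame along every thread admissible at stage
    $\alpha$.} Since $|\B_\alpha|<\mu$, there is some $\ell\in F$ with
  $B(g,\ell)\notin\B_\alpha$. The thread $\eta=(g,\ell,\Gamma)$ has the function
  $h_\eta=g$ and is admissible by Lemma~\ref{lem:tame}(1). We add $\eta$ to
  $\T_\alpha$ and $B_\eta$ to $\B_\alpha$. The remaining requirement holds by
  the hypothesis of this case.

  \emph{Case 3: $g$ is alive and is not tame along some thread $\theta$
    admissible at stage $\alpha$.} Apply Lemma~\ref{lem:reflect} to $\theta$ and
  $g$, obtaining a countable subtree $R$ and a thread $\eta=\theta'$. Then $g$
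  is not tame along $\eta$. Moreover, $\eta$ is admissible: it has the same
  branch as $\theta$, its function $h_\eta=(h_\theta)_R$ is alive by
  Lemma~\ref{lem:tame}(2), and $h_\eta$ is tame along $\eta$ by
  Lemma~\ref{lem:reflect}(3). We add $\eta$ to $\T_\alpha$, and we add to
  $\B_\alpha$ all branches contained in $R$. There are at most $\fc$ of them,
  and $B_\eta$ is one. A thread which is admissible at stage $\alpha+1$ has a
  branch not contained in $R$, so $h_\eta$ is tame along it by
  Lemma~\ref{lem:tame}(2).

  Let $\T=\bigcup_{\alpha<\mu}\T_\alpha$. Every thread was admissible when it
  was added, so the branches are pairwise distinct. By $(*)$, each $h_\theta$
  with $\theta\in\T$ is tame along all threads in $\T$. Conversely, if
  $g_\alpha$ is tame along all threads in $\T$, then neither Case~1 nor Case~3
  occurred at stage $\alpha$. Hence $g_\alpha=h_\eta$ for the thread $\eta$
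  added in Case~2.
\end{proof}

\subsection{The space of threads}

Fix $\T$ as in Proposition~\ref{prop:choice}. We consider the disjoint union of
sets
\[
  X=D\sqcup\bigsqcup_{\theta\in\T}Z_\theta
\]
with the final topology for the inclusions of the cells $C_\gamma$ and of the
spaces $K_\theta$ ($\theta\in\T$). For $x\in Z_\theta$ we put $\lev(x)=\omega$,
and for $\theta\in\T$ we put
\[
  N_\theta=Z_\theta\cup\{x\in D\mid\gamma(x)\in B_\theta\}.
\]
Let $\tau\colon X\to Y$ send every point, in $D$ or in some $Z_\theta$, to its
last coordinate. This map is continuous.

\begin{lemma}\label{lem:space}
  The following assertions hold.
  \begin{enumerate}
  \item $D$ is a dense open subspace of $X$. The sets $C_\gamma$, $D_n$ and
    $N_\theta$ are clopen in $X$.
  \item A set $U$ with $K_\theta\subseteq U\subseteq N_\theta$ is open in $X$
    whenever its intersection with each cell is open.
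  \item $X$ is a compactly generated Hausdorff space.
  \item A function $g\in F$ has a continuous extension
    $\widehat{g}\colon X\to Y$ if and only if $g=h_\theta$ for some
    $\theta\in\T$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The set $D\cap K_\theta$ consists of isolated points of $K_\theta$ and is
  dense in $K_\theta$; hence $D$ is a dense open subspace. Each of $C_\gamma$
  and $D_n$ meets $K_\theta$ in at most one of these points. Furthermore,
  $N_\theta$ contains $K_\theta$ and meets every other $K_\eta$ in finitely many
  isolated points, because the branches are distinct. This proves (1) and (2).

  Two points which do not lie in a common cell or a common $Z_\theta$ are
  separated by one of the clopen sets in (1). Cells are Hausdorff, and $\tau$ is
  injective on each $Z_\theta$. Therefore $X$ is Hausdorff. It is compactly
  generated since its topology is final for maps from compact spaces. Finally,
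  $g$ extends if and only if it is tame along every thread in $\T$, so (4)
  follows from Proposition~\ref{prop:choice}.
\end{proof}

A column $\col_z$ is only defined below the level of $z$. To evaluate it at a
higher point $x$, we replace $x$ by an average over those of its ``ancestors''
which resemble it most. For $k\in\N$ and $x\in X$ with $\lev(x)>k$, define
$p_k(x)\in D_k$ by
\[
  p_k(x)=
  \begin{cases}
    (\sigma\res k,\ a\res k,\ u\cap\Gamma_{<k},\ t_k(\sigma,a))
      & \text{if }x=(\sigma,a,u,t)\in D,\\
    p^\theta_k & \text{if }x\in Z_\theta.
  \end{cases}
\]
The map $p_k$ is continuous on each cell and takes the constant value
$p^\theta_k$ on $K_\theta\setminus D_{<k+1}$. Hence it is continuous on the
clopen set $X\setminus D_{<k+1}$. Moreover, for $x\in N_\theta$ with
$\lev(x)>k$,
\begin{equation}\label{eq:ancestor}
  \gamma(p_k(x))\in B_\theta\qquad\text{and}\qquad
  \tau(p_k(x))=\tau(p^\theta_k).
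\end{equation}
Put
\[
  d_k(x)=\frac{1}{k+1}+\|\tau(x)-\tau(p_k(x))\|.
\]
For $x\in Z_\theta$, this is the distance from $x$ to $p^\theta_k$ in $K_\theta$
with respect to the sum metric. For $n\ge 1$ and $\lev(x)\ge n$, the numbers
\[
  \max\Bigl\{0,\ \min_{i<n}d_i(x)+\frac1n-d_k(x)\Bigr\}\qquad(k<n)
\]
have positive sum. Dividing by this sum, we obtain continuous weights
$\lambda_{n,k}(x)\ge0$ with $\sum_{k<n}\lambda_{n,k}(x)=1$ and
\begin{equation}\label{eq:weights}
  \lambda_{n,k}(x)>0\implies d_k(x)<d_i(x)+\frac1n\quad\text{for all }i<n.
\end{equation}
We define $e\colon X\times X\to Y$ by
\[
  e(x,z)=
  \begin{cases}
    \widehat{h_\theta}(x) & \text{if }z\in Z_\theta,\\[1ex]
    \col_z(x) & \text{if }z\in D_n\text{ and }\lev(x)<n,\\[1ex]
    \sum_{k<n}\lambda_{n,k}(x)\col_z(p_k(x))
      & \text{if }z\in D_n\text{ and }\lev(x)\ge n.
  \end{cases}
\]
For $n=0$ the sum is empty and equals $0$. All values lie in $Y$ by convexity.

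\begin{proposition}\label{prop:contB}
  The map $e$ is continuous for the product topology of $X\times X$.
\end{proposition}
\begin{proof}
  On each of the open sets $D_{<n}\times D_n$ and
  $(X\setminus D_{<n})\times D_n$, the map $e$ is a composite of continuous
  maps. It remains to consider a point $(x_0,z_0)$ with $z_0\in Z_\eta$, where
  $\eta=(g,\ell,A)\in\T$. We write $h=h_\eta=g_A$.

  For a set $G\subseteq\Gamma$ which has finitely many elements on each level,
  let
  \[
    V_G=Z_\eta\cup\bigcup_{n\in\N}\bigl\{(\sigma,a,u,t)\in N_\eta\cap D_n
    \bigm| u\cap G=A\cap G\cap\Gamma_{<n}\bigr\}.
  \]
  This set contains $K_\eta$, and on each cell of $N_\eta$ it is defined by
  fixing finitely many coordinates of $u$. By Lemma~\ref{lem:space}(2), it is an
  open neighbourhood of $z_0$. By construction, for $z\in V_G\cap D$ and
  $x\in D$,
  \begin{equation}\label{eq:column}
    \col_z(x)=h(x)\qquad\text{whenever }\gamma(x)\in G\text{ and }
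    \lev(x)<\lev(z).
  \end{equation}

  Assume first that $x_0\in D_m$, and take $G=\{\gamma(x_0)\}$. On the
  neighbourhood $C_{\gamma(x_0)}\times(V_G\setminus D_{<m+1})$ of $(x_0,z_0)$ we
  have $e(x,z)=h(x)$, so $e$ is continuous at $(x_0,z_0)$.

  Assume now that $x_0\in Z_\theta$, and take $G=B_\theta$. Put
  $y_0=e(x_0,z_0)=\widehat{h}(x_0)$, and let $\varepsilon>0$. Since
  $\widehat{h}$ is continuous on $K_\theta$, there is some $\delta>0$ such that
  \begin{equation}\label{eq:delta}
    d_k(x_0)<4\delta\implies\|h(p^\theta_k)-y_0\|<\varepsilon.
  \end{equation}
  Since $x_0$ lies in the closure of the points $p^\theta_k$, there is some $i$
  with $d_i(x_0)<\delta$. The set
  \[
    W=\{x\in N_\theta\mid\|h(p_k(x))-h(p^\theta_k)\|<\varepsilon
    \text{ for all }k<\lev(x)\}
  \]
  contains $K_\theta$, and on each cell of $N_\theta$ it is defined by finitely
  many open conditions. Hence $W$ is open, and
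  \begin{align*}
    U&=\{x\in W\mid\|\widehat{h}(x)-y_0\|<\varepsilon\text{ and }
       \|\tau(x)-\tau(x_0)\|<\delta\},\\
    V&=\{z\in V_G\mid\lev(z)>\max\{i,1/\delta\}\}
  \end{align*}
  are open neighbourhoods of $x_0$ and $z_0$, respectively. Let
  $(x,z)\in U\times V$. We claim that $\|e(x,z)-y_0\|<2\varepsilon$.

  If $z\in Z_\eta$ or $\lev(x)<\lev(z)$, then $e(x,z)=\widehat{h}(x)$ by the
  definition of $e$ and \eqref{eq:column}, and the claim is clear. Otherwise
  $z\in D_n$ and $\lev(x)\ge n>\max\{i,1/\delta\}$. By \eqref{eq:ancestor} and
  \eqref{eq:column},
  \[
    e(x,z)=\sum_{k<n}\lambda_{n,k}(x)\,h(p_k(x)).
  \]
  Again by \eqref{eq:ancestor}, $|d_k(x)-d_k(x_0)|<\delta$ for all $k<n$. If
  $\lambda_{n,k}(x)>0$, then \eqref{eq:weights} gives
  \[
    d_k(x_0)<d_k(x)+\delta<d_i(x)+2\delta<d_i(x_0)+3\delta<4\delta.
  \]
  By \eqref{eq:delta} and since $x\in W$, it follows that
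  $\|h(p_k(x))-y_0\|<2\varepsilon$. The claim follows by convexity.
\end{proof}

\begin{theorem}\label{thm:B}
  For every non-empty compact convex subset $Y$ of $\ell^2$ there are a
  compactly generated Hausdorff space $X$ and a universal map $X\times X\to Y$.
\end{theorem}
\begin{proof}
  The case of a singleton is trivial, and after a translation we may assume that
  $0\in Y$. Take $X$ and $e$ as above. By Lemma~\ref{lem:space}, every element
  of $C(X,Y)$ is of the form $\widehat{h_\theta}$ with $\theta\in\T$. Every
  point of the non-empty set $Z_\theta$ is a name of it.
\end{proof}

Applying Theorem~\ref{thm:B} to the Hilbert cube and using
Remark~\ref{rem:transpose}, we solve the converse Lawvere problem.

\begin{corollary}\label{cor:B}
  There is a compactly generated Hausdorff space $X$ such that, for every
  retract $Y$ of the Hilbert cube, there is a surjective morphism $X\to Y^X$ in
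  $\CGH$. In particular, this holds for $Y=[0,1]$, for $Y=[0,\infty]$ and for
  the closed discs of all dimensions.
\end{corollary}

\section{What remains of Cantor's theorem}
\label{sec:remains}

The fixed points found in \cite{HN20} are compact, and their structure maps are
invertible. We close by showing that neither feature can be added to our
results. Both arguments are elementary, and we do not claim priority for them.
We write $I=[0,1]$.

\begin{proposition}
  Let $X$ be a paracompact Hausdorff space. Then no continuous map
  $e\colon X\times X\to I$ is universal. In particular, this applies if $X$ is
  compact Hausdorff or metrisable.
\end{proposition}
\begin{proof}
  There is a locally finite open cover of $X$ such that, for each of its members
  $U$, any two values of $e$ on $U\times U$ differ by less than $\frac12$.
  Well-order this cover. For each $U$ not covered by the earlier members, choose
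  a point $x_U\in U$ outside all of them. These points are distinct and form a
  closed discrete set. By Tietze's theorem there is some $h\in C(X,I)$ with
  $|h(x_U)-e(x_U,x_U)|\ge\frac12$ for all such $U$. Given $z\in X$, let $U$ be
  the first member containing $z$. Then $x_U$ is defined and
  $|e(x_U,z)-e(x_U,x_U)|<\frac12$, so $h(x_U)\neq e(x_U,z)$.
\end{proof}

In the next statement and its proof, products and exponentials are taken in
$\CGH$.

\begin{proposition}
  There is no object $X$ of $\CGH$ such that $I^X$ is a retract of $X$.
\end{proposition}
\begin{proof}
  We write $P\lhd Q$ if $P$ is a retract of $Q$; this implies $I^P\lhd I^Q$. Put
  $B=I^X$ and assume that $B\lhd X$. Then $X$ contains a point $x_0$, and
  $I\lhd B$ and $I^B\lhd B$. The evaluation map $B\to I^{I^B}$ has a left
  inverse, induced by the evaluation map $X\to I^B$. Hence
  $B\lhd I^{I^B}\lhd I^B$.

  Let $[\,-\,]$ denote truncation of real numbers to $I$, applied pointwise to
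  functions, and put $w(f)=[3f(x_0)-1]$ for $f\in B$. The map
  $I^B\times I^B\to I^B$ which sends $(\varphi_0,\varphi_1)$ to
  \[
    f\longmapsto(1-w(f))\,\varphi_0([3f])+w(f)\,\varphi_1([3f-2])
  \]
  has a left inverse, given by composing with $f\mapsto f/3$ and
  $f\mapsto(2+f)/3$. Consequently,
  \[
    B\times I\lhd B\times B\lhd I^B\times I^B\lhd I^B\lhd B,
    \qquad\text{and so}\qquad
    (I^I)^B\cong I^{B\times I}\lhd I^B\lhd B.
  \]
  By Lawvere's theorem in $\CGH$, the space $I^I$ has the fixed point property.
  However, a fixed point of the map sending $f$ to $t\mapsto[f(t)+t-\frac12]$
  would be $0$ for $t<\frac12$ and $1$ for $t>\frac12$, which is impossible for
  a continuous function.
\end{proof}

\begin{remark}
  It follows that $I$ is not a retract of any $X\cong X^X$ in $\CGH$. Hence, for
  the unit interval, the converse proposed in \cite{SV84} fails in $\CGH$ if one
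  insists on an isomorphism, while by Corollary~\ref{cor:B} it holds under the
  hypothesis that Lawvere's theorem actually uses. We do not know whether a
  universal map into $I$ can have a locally compact Hausdorff space $X$, nor
  whether Theorem~\ref{thm:B} extends to all compact Hausdorff spaces with the
  fixed point property.
\end{remark}

\appendix
\section{Appendix}

Both constructions use the classical fact that a continuous map on a product of
compact spaces depends on few coordinates. For the reader's convenience we
include a proof; the other facts from general topology used in this paper can be
found in \cite{Eng89}.

\begin{lemma}\label{lem:support}
  Let $P$ and $Y$ be compact Hausdorff spaces, and let $\kappa$ be an infinite
  cardinal such that $Y$ has a base of cardinality at most $\kappa$. For every
  set $T$ and every continuous map $\varphi\colon P^T\to Y$, there is a set
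  $S\subseteq T$ with $|S|\le\kappa$ such that $\varphi(p)=\varphi(q)$ whenever
  $p$ and $q$ agree on $S$.
\end{lemma}
\begin{proof}
  Let $U$ and $V$ be basic open sets with disjoint closures. The compact set
  $\varphi^{-1}(\overline{U})\times\varphi^{-1}(\overline{V})$ is covered by the
  open sets $\{(p,q)\mid p_t\neq q_t\}$ ($t\in T$), and hence by those with $t$
  in some finite set $S_{U,V}$. Let $S$ be the union of the sets $S_{U,V}$. If
  $\varphi(p)\neq\varphi(q)$, then $\varphi(p)\in U$ and $\varphi(q)\in V$ for
  some such pair, so $p$ and $q$ differ on $S$.
\end{proof}

\end{document}
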